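# A martingale proof of the Imamura–Sasamoto formula for a tagged particle in TASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imamura and Sasamoto expressed the multi-time distribution of a tagged particle in discrete-time TASEP, with step initial condition and particle-dependent rates, as a Fredholm determinant. We give a short, self-contained proof. Each particle is encoded by one column of a determinant. Blocking is then a column operation, so the determinant is a martingale. A constraint on the tagged particle is a linear map that either fixes every column or annihilates the last one. The formula follows from $\det(I-AB)=\det(I-BA)$ and one residue computation.

## 1. The theorem and earlier proofs

### 1.1 Statement

Particles $1,2,\dots$, numbered from the right, initially fill a left half-line of $\mathbb Z$. Updates are parallel. If the site to its right is empty, particle $j$ jumps there with probability $1-q_j$, where $0\le q_j<1$. Thus the distance $L_j(t)$ travelled by particle $j$ satisfies
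$$
L_j(0)=0,\qquad L_j(t+1)=\min\{L_j(t)+\eta_j(t),\ L_{j-1}(t)\}. \tag{1}
$$
Here $L_0\equiv\infty$, and the $\eta_j(t)\in\{0,1\}$ are independent with $\mathbb P(\eta_j(t)=0)=q_j$.

Fix a label $M$, integer times $M\le t_1<\dots<t_m$, and arbitrary real thresholds $\ell_1,\dots,\ell_m$. Put
$$
n_k=t_k-M+1,\qquad Q(z)=\prod_{i=1}^M(1-q_i-q_iz).
$$
Let $\gamma$ be a circle centred at $0$. Let $\Gamma$ be a simple closed contour with $\gamma$ and $-1$ inside it and all zeros of $Q$ outside it. Both are oriented anticlockwise. Such contours exist because the zeros of $Q$ are positive. Define $K=\tilde K-\phi$ on $\{1,\dots,m\}\times\mathbb Z$ by
$$
\tilde K(k,x;k',x')=\frac1{(2\pi\mathrm i)^2}\oint_\Gamma\frac{dz}{z}\oint_\gamma\frac{dw}{w}\,
\frac{z}{z-w}\,\frac{(1+1/w)^{n_{k'}}}{(1+1/z)^{n_k}}\,\frac{Q(w)}{Q(z)}\,\frac{w^{x'}}{z^{x}},
$$
$$
\phi(k,x;k',x')=\frac{\mathbf 1_{k<k'}}{2\pi\mathrm i}\oint_{|z|=1}\frac{dz}{z}\,(1+1/z)^{n_{k'}-n_k}z^{x'-x}.
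$$

**Theorem 1** (Imamura–Sasamoto [IS, Theorem 1]). *Let $\mathcal X=\{(k,x):x>n_k-\ell_k\}$. Then*
$$
\mathbb P\big(L_M(t_k)\ge\ell_k,\ 1\le k\le m\big)
=\sum_{s\ge0}\frac{(-1)^s}{s!}\sum_{a_1,\dots,a_s\in\mathcal X}\det\big[K(a_i,a_j)\big]_{i,j=1}^s. \tag{2}
$$

The right side is the Fredholm determinant $\det(1+Kg)$ of [IS]. There $\Gamma$ is a circle of radius $R_1$ with $1<R_1<(1-q_i)/q_i$, which requires every $q_i<1/2$. Our statement includes that choice and covers all $q_i\in[0,1)$. Distinct times are implicit in [IS]; constraints at a repeated time should first be merged.

The scaling limits in [IS] are derived from Theorem 1 by saddle-point analysis of $K$. We obtain exactly the same kernel and do not revisit that analysis.

### 1.2 Earlier proofs

I know of three routes to (2) or its variants.

1. **Schur processes.** The original proof passes to last passage percolation on a 0–1 matrix and then, by the dual RSK correspondence, to a Schur process. It then quotes the correlation kernel of that process from [OR, BR].

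2. **Non-colliding walks.** The tagged particle is identified with an extreme path of non-colliding walks, using queues, RSK, or dynamics on interlacing arrays [KOR, OC, BF]. The kernel then comes from a theorem of Eynard–Mehta type. This is the route quoted, for equal rates, in the recent paper [R].

3. **Signed determinantal measures.** A transition probability of Schütz type is written as a marginal of a signed measure on triangular arrays. One applies the Eynard–Mehta method and solves a biorthogonalization problem [BFS, MR]; see also [BLSZ].

Nica, Quastel and Remenik [NQR] instead verify a Fredholm determinant formula directly from the Kolmogorov equation. Their result concerns continuous-time TASEP at a single time, and they note that their proof does not work for discrete-time TASEP.

### 1.3 What is new

The contribution is the proof. Each of the three routes first embeds TASEP in a larger, possibly signed, determinantal point process. We work only with the $M$ particles themselves. We need no tableaux, non-intersecting paths, transition probabilities, correlation functions or Cauchy–Binet formula, and we quote no result from the literature.

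The key step is Lemma 3. It shows that multiplying the martingale of Lemma 2 by the indicator of a constraint is the same as applying one linear map to every column. This gives the multi-time probability at once as the $M\times M$ determinant (9). To my knowledge this argument has not appeared before. Section 3 shows that one more paragraph gives joint laws of several particles along space-like paths.

Several ingredients have precedents:

- The determinants in Lemma 2 are built from the Bethe eigenfunctions of TASEP [S, RS], which are related to Grothendieck polynomials [MS]. Absorbing exclusion into a row or column operation is the mechanism behind Schütz's formula. Lemma 2 is also close to the inverse intertwining of [DW].
- Katori [Ka] uses determinantal martingales and Lagrange polynomials for non-colliding walks.
- The linear algebra in Section 2.4 is the standard passage to an extended kernel; compare [TW, BCR].

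## 2. Proof of Theorem 1

We write $[w^y]f$ for the coefficient of $w^y$ in the Laurent expansion of $f$ at $0$.

### 2.1 Normalizations

**Shift the clocks.** Put $X_j(n)=L_j(n+j-1)$ and $\xi_j(n)=\eta_j(n+j-1)$ for $n\ge0$, and put $X_0\equiv\infty$. Particle $j$ cannot move during the first $j-1$ steps, so (1) becomes
$$
X_j(0)=0,\qquad X_j(n+1)=\min\{X_j(n)+\xi_j(n),\ X_{j-1}(n+1)\}. \tag{3}
$$
Each $X_j$ is nondecreasing, and $X_1(n)\ge\dots\ge X_M(n)\ge0$. The process is adapted to $\mathcal F_n=\sigma(\xi_j(n'):j\le M,\ n'<n)$. The events in (2) are
$$
E_k=\{X_M(n_k)\ge\ell_k\}.
$$

**The series is a finite determinant.** Substitute $x=n_k-y$ and $x'=n_{k'}-y'$, and from now on write $a=(k,y)$ and $b=(k',y')$. The set $\mathcal X$ becomes $\{(k,y):y<\ell_k\}$, and
$$
\begin{aligned}
\tilde K(a,b)&=[w^{y'}]\ (1+w)^{n_{k'}}\,\frac{Q(w)}{2\pi\mathrm i}\oint_\Gamma\frac{z^y(1+z)^{-n_k}}{Q(z)(z-w)}\,dz,\\
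\phi(a,b)&=\mathbf 1_{k<k'}\,[w^{y'}]\ w^y(1+w)^{n_{k'}-n_k}.
\end{aligned} \tag{4}
$$
Hence $\tilde K(a,b)=0$ if $y'<0$, and $\phi(a,b)=0$ unless $k<k'$ and $y\le y'$.

If a determinant in (2) involves points with $y<0$, choose one of these points with least $k$. Its column is zero. So only the finite set
$$
\mathcal A=\{(k,y):0\le y<\ell_k\}
$$
contributes. By the expansion in principal minors, (2) is the identity
$$
\mathbb P(E_1\cap\dots\cap E_m)=\det(I+\phi-\tilde K)_{\mathcal A\times\mathcal A}. \tag{5}
$$

**We may assume that $M\ge\max_k\ell_k$.** Insert extra particles with $q=0$ at the front of the system (3), keeping the $n_k$ fixed. They have $X(n)=n$, so they never block, and they contribute factors $1$ to $Q$. Neither side of (5) changes.

**We may then assume that the $q_j$ are distinct and positive.** Both sides of (5) are continuous on $[0,1)^M$: the left side is a polynomial, and on the right $\Gamma$ can be kept fixed under small changes of the $q_j$.

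Now $Q$ has $M$ distinct positive zeros $r_j=(1-q_j)/q_j$.

### 2.2 Blocking is a column operation

Let $V=\mathbb R[z,(1+z)^{-1}]$. For integers $n,x\ge0$ define elements of $V$ by
$$
f_j^{\,n,x}(z)=\Big(\frac z{r_j}\Big)^{x}\Big(\frac{1+r_j}{1+z}\Big)^{n}\prod_{i=j+1}^M\frac{z-r_i}{r_j-r_i}.
$$
They satisfy
$$
q_j\,f_j^{\,n+1,x}+(1-q_j)\,f_j^{\,n+1,x+1}=f_j^{\,n,x}, \tag{6}
$$
$$
f_j^{\,n,x+1}-f_j^{\,n,x}\in\mathbb R\,f_{j-1}^{\,n,x}\qquad(j\ge2). \tag{7}
$$
Indeed, (6) says that $q_j+(1-q_j)z/r_j=(1+z)/(1+r_j)$. In (7), both functions are nonzero constant multiples of $z^x(1+z)^{-n}\prod_{i\ge j}(z-r_i)$.

Encode particle $j$ at time $n$ by $F_j^n=f_j^{\,n,X_j(n)}$. For a linear map $U:V\to V$, set
$$
D_n(U)=\det\big[(UF_j^n)(r_i)\big]_{i,j=1}^M .
$$
Since $F_j^n(r_j)=1$ and $F_j^n(r_i)=0$ for $i>j$, we have
$$
D_n(I)=1. \tag{8}
$$

**Lemma 2.** *For every linear map $U$, the process $D_n(U)$ is an $(\mathcal F_n)$-martingale.*

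*Proof.* In $D_{n+1}(U)$, replace $X_j(n+1)$ by $X_j(n)+\xi_j(n)$ in column $j$, successively for $j=M,M-1,\dots,1$. By (3), these two numbers differ only if $j\ge2$ and, for some $x$,
$$
X_j(n+1)=X_{j-1}(n+1)=x,\qquad X_j(n)+\xi_j(n)=x+1.
$$
In that case, by (7), the replacement adds to column $j$ a multiple of column $j-1$, which has not yet been altered. Therefore
$$
D_{n+1}(U)=\det\Big[\big(Uf_j^{\,n+1,\,X_j(n)+\xi_j(n)}\big)(r_i)\Big]_{i,j=1}^M .
$$
Given $\mathcal F_n$, these columns are independent. By multilinearity we may take the conditional expectation column by column, and (6) gives $D_n(U)$. ∎

### 2.3 A constraint is a projection

For $a=(k,y)\in\mathcal A$, define a vector $u_a\in V$ and a linear functional $c_a$ on $V$ by
$$
u_a(z)=\frac{z^y}{(1+z)^{n_k}},\qquad c_a(f)=[z^y]\,(1+z)^{n_k}f(z).
$$
Define $S_k:V\to V$ by
$$
S_kf=\sum_{0\le y<\ell_k}c_{(k,y)}(f)\,u_{(k,y)}.
$$

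**Lemma 3.** *For every linear map $U$,*
$$
D_{n_k}\big(U(I-S_k)\big)=\mathbf 1_{E_k}\,D_{n_k}(U).
$$

*Proof.* On $E_k$, each $F_j^{n_k}$ vanishes at $0$ to order $X_j(n_k)\ge X_M(n_k)\ge\ell_k$. So $S_kF_j^{n_k}=0$ for all $j$, and no column changes.

Off $E_k$, the function $F_M^{n_k}$ is a multiple of $u_{(k,y)}$ with $y=X_M(n_k)<\ell_k$. So $(I-S_k)F_M^{n_k}=0$, and the last column vanishes. ∎

Put $U_k=(I-S_m)\cdots(I-S_k)$, with $U_{m+1}=I$, and put $n_0=0$. Lemmas 2 and 3 give, for $k=1,\dots,m$,
$$
\begin{aligned}
\mathbb E\big[\mathbf 1_{E_1\cap\dots\cap E_{k-1}}D_{n_{k-1}}(U_k)\big]
&=\mathbb E\big[\mathbf 1_{E_1\cap\dots\cap E_{k-1}}D_{n_k}(U_k)\big]\\
&=\mathbb E\big[\mathbf 1_{E_1\cap\dots\cap E_k}D_{n_k}(U_{k+1})\big].
\end{aligned}
$$
Chaining these equalities and using (8), we get $D_0(U_1)=\mathbb P(E_1\cap\dots\cap E_m)$.

Let
$$
e_j(z)=\frac{Q(z)}{Q'(r_j)(z-r_j)}
$$
be the Lagrange polynomials, so that $e_j(r_i)=\delta_{ij}$. Each $F_j^0$ is a polynomial of degree less than $M$, so $F_j^0=\sum_iF_j^0(r_i)\,e_i$. This change of basis has determinant $1$ by (8). Hence
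$$
\boxed{\ \mathbb P(E_1\cap\dots\cap E_m)=\det\Big[\big((I-S_m)\cdots(I-S_1)e_j\big)(r_i)\Big]_{i,j=1}^M.\ } \tag{9}
$$

### 2.4 Reading off the kernel

Define an $M\times\mathcal A$ matrix $B$ and an $\mathcal A\times M$ matrix $C$ by
$$
B(j,a)=c_a(e_j),\qquad C(a,i)=u_a(r_i).
$$
Expanding the product in (9), its $(i,j)$ entry is
$$
\delta_{ij}+\sum_{s\ge1}(-1)^s\sum c_{a_1}(e_j)\,c_{a_2}(u_{a_1})\cdots c_{a_s}(u_{a_{s-1}})\,u_{a_s}(r_i),
$$
where the inner sum runs over $a_1,\dots,a_s\in\mathcal A$ with strictly increasing time indices. By (4), $\phi(a,b)=\mathbf 1_{k<k'}\,c_b(u_a)$. So this expression is the $(j,i)$ entry of
$$
I-B(I-\phi+\phi^2-\cdots)C=I-B(I+\phi)^{-1}C.
$$
Here $\phi$ is strictly triangular, so the series terminates and $\det(I+\phi)=1$. Thus
$$
\mathbb P(E_1\cap\dots\cap E_m)=\det\big(I-(I+\phi)^{-1}CB\big)=\det(I+\phi-CB).
$$

It remains to check that $CB=\tilde K$ on $\mathcal A\times\mathcal A$. Since $y<\ell_k\le M$, the integrand in (4) is $O(|z|^{-2})$ at infinity. For $w$ inside $\Gamma$, its only poles outside $\Gamma$ are the simple poles $r_1,\dots,r_M$. Therefore
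$$
\frac{Q(w)}{2\pi\mathrm i}\oint_\Gamma\frac{u_a(z)\,dz}{Q(z)(z-w)}
=-\sum_{i=1}^M\frac{Q(w)\,u_a(r_i)}{Q'(r_i)(r_i-w)}
=\sum_{i=1}^Mu_a(r_i)\,e_i(w).
$$
Apply $c_b$ in the variable $w$. The left side becomes $\tilde K(a,b)$ by (4), and the right side becomes $(CB)(a,b)$. This proves (5), and with it Theorem 1. ∎

## 3. Several particles

This section is not needed for Theorem 1. It shows that the same argument gives formulas along space-like paths, of the kind obtained in [BFS, BF].

**Theorem 4.** *Let $M\ge j_1\ge\dots\ge j_m\ge1$ and $0\le n_1\le\dots\le n_m$ be integers, and put*
$$
H_k(z)=(1+z)^{n_k}\prod_{i\le j_k}(1-q_i-q_iz).
$$
*Then (5) holds for the events $E_k=\{L_{j_k}(n_k+j_k-1)\ge\ell_k\}$, with*
$$
\tilde K(a,b)=[w^{y'}]\,\frac{H_{k'}(w)}{2\pi\mathrm i}\oint_\Gamma\frac{z^y\,dz}{H_k(z)(z-w)},\qquad
\phi(a,b)=\mathbf 1_{k<k'}\,[w^{y'}]\,w^y\frac{H_{k'}(w)}{H_k(w)}.
$$

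*Proof.* We have $E_k=\{X_{j_k}(n_k)\ge\ell_k\}$. As in Section 2.1, we may assume that $j_m\ge\max_k\ell_k$ and that the $q_j$ are distinct and positive. Redefine
$$
u_a=z^yQ/H_k\in V,\qquad c_a(f)=[z^y]\,(H_kf/Q),
$$
and build $S_k$ and $U_k$ from these. Sections 2.3 and 2.4 then apply unchanged, once we prove the only case of Lemma 3 that was used:
$$
D_{n_k}(U_k)=\mathbf 1_{E_k}D_{n_k}(U_{k+1}). \tag{10}
$$

Let $J=j_k$. For $k'\ge k$ and $i>J$, every $u_{(k',y)}$ vanishes at $r_i$. So in both determinants in (10), each row $i>J$ equals $(F_j^{n_k}(r_i))_j$, which is $0$ for $j<i$ and $1$ for $j=i$. Both determinants therefore equal their upper left $J\times J$ minors.

For $j\le J$, the function $H_kF_j^{n_k}/Q$ is a constant multiple of
$$
z^{X_j(n_k)}\prod_{j<i\le J}(z-r_i).
$$
On $E_k$ this gives $S_kF_j^{n_k}=0$ for all $j\le J$. Off $E_k$ it gives $(I-S_k)F_J^{n_k}=0$. This proves (10). ∎
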